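# Plasma sheaths of arbitrary amplitude for the Euler–Poisson equations near a curved wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takayama proved existence and stability of stationary sheaths on a curved wall under the Bohm criterion, assuming that the wall potential is small. We treat every positive wall potential. Under the Bohm criterion alone, we construct stationary sheaths on slightly curved walls. We prove that they are exponentially stable in one dimension, on periodic walls of explicitly bounded period, and on non-periodic walls above an explicit ion speed. For sufficiently fast ions, neither the wall deformation nor the potential needs to be small. The main ingredient is a chain of exact quadratic identities that excludes neutral oscillations at every amplitude.

## 1. Introduction

Let $\Sigma=\mathbb R^2$ or $\Sigma=\mathbb T_\ell^2=(\mathbb R/\ell\mathbb Z)^2$, and let $M\in H^\infty(\Sigma)$. In $\Omega=\{(x_1,x'):x_1>M(x')\}$ we consider

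$$
\begin{gathered}
\varrho_t+\nabla\cdot(\varrho\mathbf u)=0,\qquad
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u+K\nabla\log\varrho=\nabla\phi,\qquad
\Delta\phi=\varrho-e^{-\phi},\\
\phi|_{\partial\Omega}=\phi_b,\qquad (\varrho,\mathbf u,\phi)\to(1,(u_+,0,0),0)\quad(x_1\to\infty).
\end{gathered}\tag{1.1}
$$

Throughout, $K>0$ and $\phi_b>0$, which is the physical case of a negatively charged wall. We assume the Bohm criterion $u_+<-\sqrt{K+1}$ and put

$$J=-u_+,\qquad \Gamma=J^2-K>1,\qquad \mu_0=\sqrt{1-1/\Gamma}.$$

### Previous results

On a flat wall, a monotone stationary solution exists for every $\phi_b>0$ (Suzuki [12]; see also [2]). Ambroso [1] studied stability numerically. Stability was proved for **small** $|\phi_b|$ by Suzuki [12] and, under exactly the Bohm criterion, by Nishibata, Ohnawa and Suzuki [9].

For curved walls the best known result is that of Suzuki and Takayama [13]. If $M\in H^\infty(\mathbb R^2)$, $J^2>K(1+\|\nabla M\|_\infty^2)$ and $|\phi_b|$ is **small**, then a stationary solution exists and is exponentially stable in a weighted Sobolev space.

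The later stability theorems for the non-isentropic system [4, 14] and the quasineutral limit in [5] also assume small amplitude. To my knowledge, for large $\phi_b$, existence was not known on any curved graph, and stability was not known even in one dimension.

### Results

Let $(\rho,w,\Phi)(s)$, $s\le0$, be the density, speed and potential of the planar sheath with $\Phi(0)=\phi_b$ (Section 2). Use the coordinates $(s,x')$, where $s=M(x')-x_1$, and write

$$\varrho=\rho e^{\psi},\qquad \mathbf u=(-w-\eta_1,\eta'),\qquad \phi=\Phi+\sigma,\qquad U=(\psi,\eta).$$

Let $X^k=e^{\beta s}H^k(\mathbb R_-\times\Sigma)$, with norm $\|\cdot\|_k$. This is the space $H^k_{2\beta}(\Omega)$ of [13]. Fix an integer $m\ge3$.

**Theorem 1 (existence at every amplitude).** Let $\phi_b>0$ be arbitrary and $0<\beta<\min\{\mu_0,e^{-\phi_b/2}\}$. There are $\varepsilon_0,r,C>0$ with the following property. If $\varepsilon:=\|\nabla M\|_{H^{m+1}}\le\varepsilon_0$, then (1.1) has exactly one stationary solution with $\|U^*\|_m\le r$ and $\sigma^*\in X^{m+2}$. It satisfies
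$$\|U^*\|_m+\|\sigma^*\|_{m+2}\le C\varepsilon .$$

**Theorem 2 (stability at every amplitude).** In Theorem 1, assume in addition that

- **(a)** $\Sigma=\mathbb T^2_\ell$ with $\ell\le\frac52\sqrt{u_+^2-K}$, or
- **(b)** $\Sigma$ is arbitrary and $u_+^2\ge K+7(1+\phi_b)$.

After decreasing $\varepsilon_0$, there are $\delta,c,C>0$ such that every datum with $\|U_0-U^*\|_m\le\delta$ generates a unique global solution $U\in C_b([0,\infty);X^m)\cap C^1([0,\infty);X^{m-1})$, $\sigma\in C_b([0,\infty);X^{m+2})$. Moreover,

$$\|U(t)-U^*\|_{m-1}+\|\sigma(t)-\sigma^*\|_{m+1}\le Ce^{-ct}\|U_0-U^*\|_{m-1}.\tag{1.2}$$

In particular, the convergence is uniform in $x$. Taking $M=0$ and data independent of $x'$ in (a) gives the following.

**Corollary.** Under the Bohm criterion, the one-dimensional sheath is nonlinearly exponentially stable for every $\phi_b>0$.

**Theorem 3 (large wall and large potential).** Let $M\in H^\infty(\Sigma)$ and $\phi_b>0$ be arbitrary. There are $\beta,J_0,C>0$ such that, for $J\ge J_0$, (1.1) has a locally unique stationary solution with $\|U^*\|_m\le C/J$. It is stable in the sense of Theorem 2.

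**What is not proved.** In Theorems 1 and 2, $\varepsilon_0$ depends on $\phi_b$. The regime of [13], with large $M$, small $\phi_b$ and moderate $J$, is complementary to ours. Outside (a) and (b), I do not prove stability under the Bohm criterion alone. The proof shows that the only possible obstruction is a nonzero eigenvalue with transverse wave number $0<|\kappa|^2<6/\Gamma$.

**Method.** Exponential weights as a source of dissipation come from [9, 12]; see [3, 10] for their spectral use with solitary waves. Weights built from the profile are in the spirit of Goodman [6]. The passage from linear to nonlinear decay through a damping estimate follows an idea of Mascia and Zumbrun [8]. The new core is Propositions 4.1 and 4.2.

We write $\langle a,b\rangle=\operatorname{Re}(a\cdot\bar b)$.

## 2. The planar sheath

Put $n=e^{-\Phi}$ and $E=\Phi_s$. The profile solves

$$\rho w=J,\qquad (w-K/w)\,w_s=E,\qquad E_s=\rho-n.\tag{2.1}$$

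To construct it, define $w\ge J$ as a function of $\Phi\ge0$ by $\frac12(w^2-J^2)-K\log(w/J)=\Phi$. Then

$$\frac{d\log\rho}{d\Phi}=-\frac{d\log w}{d\Phi}=-\frac1{w^2-K}\ge-\frac1\Gamma>-1.\tag{2.2}$$

Thus $n/\rho$ decreases strictly from $1$. The positive solution $E$ of $E^2=2\int_0^\Phi(\rho-n)\,d\Phi$ is $\Phi$ times a smooth positive function that equals $\mu_0$ at $\Phi=0$. Solving $\Phi_s=E$ with $\Phi(0)=\phi_b$ gives the profile.

The functions $\Phi$, $w-J$, $\rho-1$, $n-1$ and all their derivatives are $O(e^{\mu_0s})$. Both $E$ and $w_s$ are positive and comparable to $e^{\mu_0s}$. Profiles with smaller wall potential are translates of this one.

**Lemma 2.1.** The functions $E$, $ww_s$, $w_sE^2$ and $E^2/w_s$ are increasing in $s$.

*Proof.* This is clear for $E$ and for $E^2/w_s=E(w-K/w)$. Let $R=\int_0^\Phi\rho\,d\Phi$. Since $n/\rho$ decreases, $E^2\le2(1-n/\rho)R$. By (2.2),

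$$\frac{d}{d\Phi}\big[\rho(w^2-K)^2\big]=\rho(3w^2+K)\ge4K\rho,\qquad
\frac{d}{d\Phi}\big[\rho(w^2-K)\big]=\rho\,\frac{w^2+K}{w^2-K}\ge\rho .$$

Hence $\rho(w^2-K)^2>4KR$ and $\rho(w^2-K)>R$. Using $ww_s=E/(1-K/w^2)$, we obtain

$$(\log ww_s)_s=\frac{\rho-n}{E}-\frac{2KE}{(w^2-K)^2}>0,\qquad
\Big(\log\frac{E^2}{w}\Big)_s=\frac{2(\rho-n)}E-\frac{E}{w^2-K}>0.$$

Finally, $w_sE^2=(ww_s)(E^2/w)$. ∎

We will repeatedly use the following consequence of integration by parts. If $\omega>0$ is nonincreasing, $F\ge0$, and $\omega F\to0$ at $-\infty$, then

$$\int_{-\infty}^{x}\omega\,dF=\omega(x)F(x)+\int_{-\infty}^xF\,|d\omega|\ \ge\ \omega(x)F(x).\tag{2.3}$$

## 3. The linearized operator

Let $\nabla=(\partial_s,\nabla')$, $\nabla_M=(\partial_s,\nabla'+\nabla M\,\partial_s)$ and $\Delta_M=\nabla_M\cdot\nabla_M$. System (1.1) becomes

$$
\begin{aligned}
&\psi_t+(w\partial_s+\eta\cdot\nabla_M)\psi+\nabla_M\cdot\eta+\tfrac{\rho_s}{\rho}(\eta_1+\eta'\cdot\nabla M)=0,\\
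&\eta_t+(w\partial_s+\eta\cdot\nabla_M)\eta+K\nabla_M\psi+w_s(\eta_1+\eta'\cdot\nabla M)e_1=\nabla_M\sigma+ww_s\,(0,\nabla M),\\
&\Delta_M\sigma=\rho(e^\psi-1)+n(1-e^{-\sigma})-|\nabla M|^2E_s-E\,\Delta M,\qquad\sigma|_{s=0}=0.
\end{aligned}\tag{3.1}
$$

Its linearization at $M=0$, $U=0$ is $U_t=\mathcal LU$, with $\mathcal L=\mathcal K-\mathcal T$ and

$$\mathcal TU=\big(w\psi_s+\rho^{-1}\nabla\cdot(\rho\eta),\ \ w\eta_s+w_s\eta_1e_1+K\nabla\psi\big),$$
$$\mathcal KU=(0,\nabla\sigma),\qquad(\Delta-n)\sigma=\rho\psi,\quad\sigma|_{s=0}=0 .$$

Fix $\beta$ as in Theorem 1. With $\tilde\sigma=e^{-\beta s}\sigma$,

$$\int e^{-2\beta s}\langle(n-\Delta)\sigma,\sigma\rangle=\int|\nabla\tilde\sigma|^2+(n-\beta^2)|\tilde\sigma|^2.\tag{3.2}$$

This form is coercive because $\beta^2<\inf n$. Elliptic regularity shows that $\mathcal K:X^k\to X^{k+1}$ is bounded.

Equip $X^0$ with the equivalent inner product given by $(U,U)=\int e^{-2\beta s}\rho\,(K|\psi|^2+|\eta|^2)$. Set

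$$Q(U)=J(K|\psi|^2+|\eta|^2)+2K\rho\langle\psi,\eta_1\rangle .$$

Since $\rho\le1$, the form $Q$ is uniformly positive definite, and $Q(U)\ge(\Gamma/J)|\eta|^2$. Integration by parts gives

$$\operatorname{Re}(\mathcal TU,U)=\int e^{-2\beta s}\big(\beta Q(U)+\rho w_s|\eta_1|^2\big)+\frac12\int_{s=0}Q(U).\tag{3.3}$$

Take the Fourier transform in $x'$, so that $\nabla=(\partial_s,i\kappa)$. This gives operators $\mathcal T_\kappa,\mathcal K_\kappa,\mathcal L_\kappa$ in $L^2_\beta:=e^{\beta s}L^2(\mathbb R_-)$. The domain of $\mathcal T_\kappa$ and $\mathcal L_\kappa$ is $H^1_\beta:=e^{\beta s}H^1(\mathbb R_-)$.

For $\operatorname{Re}\lambda\ge0$, the operator $\lambda+\mathcal T_\kappa$ has an inverse bounded on $L^2_\beta$ uniformly in $(\lambda,\kappa)$. Indeed, it is an ordinary differential operator with invertible leading coefficient. For a compactly supported right side, solve with zero data near $-\infty$; then use (3.3) and density.

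Thus $\mathcal T$, with its maximal domain, is m-accretive on $X^0$, and $\mathcal L$ generates a $C_0$-semigroup. It also follows that a solution of $\mathcal L_\kappa U=\lambda U$ with $\operatorname{Re}\lambda\ge0$ and $\sigma\equiv0$ is zero.

**Lemma 3.1.** There are $R,C$ such that $\|(\lambda-\mathcal L_\kappa)^{-1}\|\le C$ whenever $\operatorname{Re}\lambda\ge0$ and $|\lambda|+|\kappa|\ge R$. They are uniform over wall potentials in $[0,\phi_b]$.

*Proof.* Let $U=(\lambda+\mathcal T_\kappa)^{-1}F$ and use $L^2_\beta$ norms. By (3.2),

$$\|\sigma\|^2+\|\nabla\sigma\|^2\le C\Big|\int e^{-2\beta s}\rho\psi\bar\sigma\Big|.$$

The right side is at most $C\|F\|\|\nabla\sigma\|/|\kappa|$. Substituting $\lambda\rho\psi=\rho F_0-\nabla\cdot(\rho\eta+J\psi e_1)$, where $F_0$ is the first component of $F$, and integrating by parts bounds it also by $C\|F\|(\|\sigma\|+\|\nabla\sigma\|)/|\lambda|$. Hence $\|\mathcal K_\kappa(\lambda+\mathcal T_\kappa)^{-1}\|\le C/(|\lambda|+|\kappa|)$, and a Neumann series applies. ∎

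**Lemma 3.2.** Let $\operatorname{Re}\lambda\ge0$ and $\kappa\in\mathbb R^2$.

1. If $\lambda-\mathcal L_\kappa$ is injective, it is invertible.
2. There is a number $b_*\ge\sqrt{\mu_0^2+|\kappa|^2}$, with $b_*>\mu_0$ unless $(\lambda,\kappa)=(0,0)$, such that every eigenfunction satisfies $(U,\sigma,\sigma_s)\in H^1_b$ for all $b<b_*$.
3. For the constant profile, that is, for wall potential $0$, the number $\lambda$ is not an eigenvalue.

*Proof.* For $\mathbf Y=(U,\sigma,\sigma_s)\in\mathbb C^6$, the resolvent equation has the form $\mathbf Y_s-A(s)\mathbf Y=\mathbf F$, $\sigma(0)=0$, with $A-A_\infty=O(e^{\mu_0s})$. The eigenvalues $\mu$ of $A_\infty$ are the roots of

$$\Lambda^2\big[(\Lambda^2-K\zeta)(1-\zeta)-\zeta\big]=0,\qquad\Lambda=\lambda+J\mu,\quad\zeta=\mu^2-|\kappa|^2.$$

Suppose $\operatorname{Re}\mu>0$. Then $\Lambda\ne0$, $\zeta\neq1$ and $\Lambda^2=K\zeta+\zeta/(1-\zeta)$. The function $\Pi(z)=(\operatorname{Re}\sqrt z)^2=\frac12(|z|+\operatorname{Re}z)$ is subadditive, so $\Pi(\zeta)\le(\operatorname{Re}\mu)^2$. Since $(1-|1-\zeta|)\operatorname{Re}\zeta\le|\zeta|^2$, we also have

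$$2|1-\zeta|^2\,\Pi\Big(\frac{\zeta}{1-\zeta}\Big)=|\zeta||1-\zeta|+\operatorname{Re}\zeta-|\zeta|^2\le2|1-\zeta|\,\Pi(\zeta).$$

Therefore $J^2(\operatorname{Re}\mu)^2\le\Pi(\Lambda^2)\le(K+|1-\zeta|^{-1})(\operatorname{Re}\mu)^2$. This says $|1-\zeta|\le1/\Gamma$, whence

$$(\operatorname{Re}\mu)^2\ge\mu_0^2+|\kappa|^2+(\operatorname{Im}\mu)^2.$$

If $\operatorname{Re}\mu=\mu_0$, then $\kappa=0$, $\mu=\mu_0$ and $\Lambda=J\mu_0$, so $\lambda=0$.

In particular, no root lies on $\operatorname{Re}\mu=\beta$. At $(\lambda,\kappa)=(0,0)$ the roots are $0,0,0,0,\pm\mu_0$. By continuity there is always exactly one root $\mu_+$ with positive real part. Put $b_*=\operatorname{Re}\mu_+$.

For $0<b<b_*$, the map $\partial_s-A_\infty:H^1_b\to L^2_b$ is onto, with kernel spanned by one function $e^{\mu_+s}\mathbf Y_+$. Multiplication by $A-A_\infty$ is compact from $H^1_\beta$ to $L^2_\beta$. So $\mathbf Y\mapsto(\mathbf Y_s-A\mathbf Y,\sigma(0))$ is Fredholm of index zero, which proves 1.

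If an eigenfunction lies in $H^1_b$, then $(\partial_s-A_\infty)\mathbf Y\in L^2_{b+\mu_0}$. Surjectivity and the description of the kernel give $\mathbf Y\in H^1_{b'}$ for $b'\le b+\mu_0$, $b'<b_*$. Iteration proves 2.

For the constant profile, $\sigma$ is a multiple of $e^{\mu_+s}$. So $\sigma(0)=0$ forces $\sigma\equiv0$, which proves 3. ∎

## 4. Absence of eigenvalues

With $j=J\psi+\rho\eta_1$, the eigenvalue equations are

$$
\begin{aligned}
&\lambda\rho\psi+j_s+i\rho\,\kappa\cdot\eta'=0, &&\lambda\eta_1+(w\eta_1+K\psi-\sigma)_s=0,\\
&\lambda\eta'+w\eta'_s+i\kappa(K\psi-\sigma)=0,\qquad&&\sigma_{ss}=(n+|\kappa|^2)\sigma+\rho\psi,\quad\sigma(0)=0.
\end{aligned}\tag{4.1}
$$

Put $y=\sigma/E$, so that $y(0)=0$.

### 4.1. Planar oscillations

**Proposition 4.1.** For every $\phi_b>0$, the operator $\mathcal L_0$ has no eigenvalue in $i\mathbb R\setminus\{0\}$.

*Proof.* In this proof only, a prime denotes $w\partial_s=\partial_\tau$, where $\tau=\int_0^s ds/w$ is the transit time. Put

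$$q=K/w^2,\qquad h=ww_s/J,\qquad a=E/J=(1-q)h.$$

The functions $a$ and $h$ increase by Lemma 2.1, while $q\in(0,1)$ and $n$ decrease.

**Lagrangian variables.** Define

$$N=-\int_{-\infty}^s\rho\psi\,ds,\qquad Z=N+\sigma_s+ny,\qquad Y=a^2y',$$
$$v=hN-w\psi,\qquad p=hN+\eta_1,\qquad g=p-v,\qquad f=aZ+qv-p.$$

Here $N/\rho$ is the displacement of the ions and $p$ is their Lagrangian velocity perturbation. We claim that

$$g'=\lambda v,\qquad f'=\lambda p,\qquad Z'=ny',\qquad Y'=h(f+g).\tag{4.2}$$

Integrating the mass equation gives $\lambda N=j=\rho g$. Since $(N/\rho)'=v$, the first identity follows. We also get $w_sg=\lambda hN$. The third identity follows from the Poisson equation and $n_s=-nE$.

For the other two, let $S=(E\sigma_s+n\sigma)/J$. By (2.1) and the Poisson equation,

$$S'=\sigma_s+E\psi,\qquad f=S-\frac Kw\psi-\eta_1,\qquad JY=wS-\sigma .$$

The momentum equation and $E+Kw_s/w=ww_s$ now give

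$$f'=\lambda\eta_1+w_s(\eta_1+w\psi)=\lambda p,\qquad JY_s=w_sS+E\psi=w_s(f+g).$$

This proves (4.2).

Let $\Xi=\int_{-\infty}^\tau g\,d\tau$. By Lemma 3.2 there is $b>\mu_0$ such that

$$f,g,\Xi=O(e^{bs}),\qquad y,Z=O(e^{(b-\mu_0)s}),\qquad Y=O(e^{(b+\mu_0)s}),$$

and their first derivatives obey the same bounds. Hence all integrals below converge and all boundary terms at $-\infty$ vanish. From $(f-g)'=\lambda g$ we get

$$f=\Xi'+\lambda\Xi,\qquad\text{so that}\qquad\langle f,\Xi\rangle=\langle g,\Xi\rangle=\tfrac12(|\Xi|^2)'.\tag{4.3}$$

**Two identities.** Since $\lambda$ is imaginary, multiplication by $\lambda$ is antisymmetric for $\langle\cdot,\cdot\rangle$. Thus

$$\langle f',aZ-f\rangle=\langle\lambda p,p-qv\rangle=q\langle p,\lambda v\rangle=q\langle g,g'\rangle,$$

that is,

$$2a\langle f',Z\rangle=(|f|^2)'+q(|g|^2)'.\tag{4.4}$$

Next, $\lambda aZ=\lambda f+f'-qg'$ and $g-f=-\lambda\Xi$. Hence

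$$a\langle Z,g-f\rangle=\langle\lambda f+f',\Xi\rangle-q\langle g',\Xi\rangle .$$

By (4.3), $\langle\lambda f+f',\Xi\rangle=\langle f,\Xi\rangle'-|f|^2$. Also $\langle g',\Xi\rangle=\langle g,\Xi\rangle'-|g|^2$. Therefore

$$a\langle Z,g-f\rangle=(1-q)\langle g,\Xi\rangle'-|f|^2+q|g|^2.\tag{4.5}$$

**Step 1.** Let $G=Y/h-\Xi$. Then $G'=f-(h'/h)(G+\Xi)$, and (4.3) gives

$$\frac{\langle f,Y\rangle}{h^2}=\Big(\frac{|G|^2+|\Xi|^2}{2h}\Big)'+\frac{h'}{2h^2}\big(2|G|^2+|G+\Xi|^2\big).$$

Since $h'\ge0$, the function $I(\tau)=\int_{-\infty}^\tau h^{-2}\langle f,Y\rangle\,d\tau$ is nonnegative.

**Step 2.** By (4.4) and $Z'=nY/a^2$,

$$\langle f,Z\rangle'=\frac1{2a}(|f|^2)'+\frac q{2a}(|g|^2)'+\frac{n}{(1-q)^2}\,I'.$$

All three coefficients are positive and decreasing. So (2.3) gives, at every $\tau$,

$$2a\langle f,Z\rangle\ge|f|^2.$$

**Step 3.** By (4.2), (4.5) and Step 2,

$$\langle Z,Y\rangle'=na^2|y'|^2+\frac{2a\langle Z,f\rangle+a\langle Z,g-f\rangle}{1-q}\ \ge\ \langle g,\Xi\rangle'.$$

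Hence $\langle Z,Y\rangle\ge\frac12(|\Xi|^2)'$.

**Step 4.** By Step 3,

$$\langle y,Z\rangle'=\frac{\langle Y,Z\rangle}{a^2}+\frac n2(|y|^2)'\ \ge\ \frac1{2a^2}(|\Xi|^2)'+\frac n2(|y|^2)'.$$

Integrate up to the wall, using (2.3) and $y(0)=0$:

$$0\ge\frac12\int_{-\infty}^0|n'|\,|y|^2\,d\tau .$$

Since $n'<0$ everywhere, $y\equiv0$. Thus $\sigma\equiv0$ and $U=0$. ∎

### 4.2. Steady modes

**Proposition 4.2.** For every $\phi_b>0$ and every $\kappa\in\mathbb R^2$, zero is not an eigenvalue of $\mathcal L_\kappa$.

*Proof.* Let $\lambda=0$ and $\chi=\int_{-\infty}^s\eta_1\,ds$. The momentum equations give $w\eta_1+K\psi=\sigma$ and $\eta'=i\kappa\chi$. Hence $\rho\psi=(wj-\rho\sigma)/(w^2-K)$. Differentiating (2.1) gives $E_{ss}=\big(n-\rho/(w^2-K)\big)E$. With $D=E^2y_s$, system (4.1) therefore reduces to

$$j_s=|\kappa|^2\rho\chi,\qquad\rho(w^2-K)\chi_s=JEy-Kj,\qquad D_s=w_sj+|\kappa|^2E^2y.$$

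The coefficients are real, so we may assume that $j,\chi,y$ are real. These equations imply

$$2yj_s=\frac{K}{JE}(j^2)_s+\frac{|\kappa|^2J}{ww_s}(\chi^2)_s,\qquad
2y_sj=\frac{(D^2)_s}{w_sE^2}-|\kappa|^2\frac{E^2}{w_s}(y^2)_s.$$

Add them and integrate from $-\infty$. The boundary terms there vanish, by Lemma 3.2 with any $b\in(\mu_0/2,\mu_0)$.

By Lemma 2.1 and (2.3), the first three terms on the right have nonnegative integrals. Since $E^2/w_s$ increases, the integral of the last term is at least $-|\kappa|^2E^2y^2/w_s$. Thus $2w_syj\ge-|\kappa|^2E^2y^2$, and

$$(yD)_s=E^2y_s^2+w_syj+|\kappa|^2E^2y^2\ge E^2y_s^2.$$

The product $yD$ vanishes at both ends. So $y$ is constant, and hence zero. ∎

### 4.3. Short transverse waves or fast ions

**Proposition 4.3.** Let $\nu=e^{-\phi_b/\Gamma}/(1+\phi_b)$. If $\Gamma(|\kappa|^2+\nu)>6$, then $\mathcal L_\kappa$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$.

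*Proof.* Put $b=\sqrt{3/\Gamma}$, and let $\|\cdot\|$ be the norm of $L^2_b$. Since $\nu\le1$, we have $b^2<\mu_0^2+|\kappa|^2$. So any eigenfunction lies in $H^1_b$. Identity (3.3), with $b$ in place of $\beta$, gives

$$\|\eta\|\le\frac{J}{b\Gamma}\|\nabla\sigma\|.$$

Integrating from $-\infty$, define $\mathbf N=(N_1,N_\perp)$ by

$$(\lambda+w\partial_s)N_1=\rho\eta_1,\qquad(\lambda+w\partial_s+w_s)N_\perp=\rho\eta'.$$

Then $\partial_s|\mathbf N|\le|\eta|/J$, so $\|\mathbf N\|\le\|\eta\|/(bJ)\le\frac13\|\nabla\sigma\|$. The function $z=\rho\psi+\nabla\cdot\mathbf N\in L^2_b$ solves $\lambda z+(wz)_s=0$. Thus $|wz|$ is nonincreasing, which forces $z=0$. Consequently $(n-\Delta)\sigma=\nabla\cdot\mathbf N$.

Set $\tilde\sigma=e^{-bs}\sigma$ and

$$P=\int|\tilde\sigma_s|^2+(n+|\kappa|^2)|\tilde\sigma|^2 .$$

Both $\nabla\sigma$ and $e^{2bs}\nabla(e^{-2bs}\sigma)$ have squared norm

$$\int|\tilde\sigma_s|^2+(b^2+|\kappa|^2)|\tilde\sigma|^2\le P+b^2\|\sigma\|^2.$$

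Testing the equation for $\sigma$ with $e^{-2bs}\bar\sigma$ therefore gives $P-b^2\|\sigma\|^2\le\frac13(P+b^2\|\sigma\|^2)$. This is $P\le(6/\Gamma)\|\sigma\|^2$.

On the other hand, $H=1+\phi_b-\Phi\in[1,1+\phi_b]$ satisfies

$$-H_{ss}+nH\ge\rho\ge e^{-\phi_b/\Gamma}\ge\nu H$$

by (2.1) and (2.2). Since

$$\int|\tilde\sigma_s|^2+\frac{H_{ss}}H|\tilde\sigma|^2=\int H^2|(\tilde\sigma/H)_s|^2\ge0,$$

we get $P\ge(|\kappa|^2+\nu)\|\sigma\|^2$. Hence $\sigma=0$. ∎

### 4.4. The linear conclusion

**Proposition 4.4.** The operator $\mathcal L$ has a bounded inverse on $X^0$. Under (a) or (b), $\|e^{t\mathcal L}\|_{X^0\to X^0}\le Ce^{-ct}$ for some $c,C>0$.

*Proof.* Every $\mathcal L_\kappa$ is invertible, by Proposition 4.2 and Lemma 3.2. The inverses are uniformly bounded, by Lemma 3.1 and continuity in $\kappa$. Plancherel's theorem gives the first claim.

Next take $\kappa=0$ and let the wall potential vary over $[0,\phi_b]$, keeping $\beta$ fixed. The operators $\mathcal L_0:H^1_\beta\to L^2_\beta$ vary continuously in norm. By Lemmas 3.1 and 3.2 and Propositions 4.1 and 4.2, the boundary of the half-disc $\{\operatorname{Re}\lambda>0,\ |\lambda|<R\}$ always lies in the resolvent set.

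The associated Riesz projections thus form a norm-continuous family. The projection at wall potential $0$ is zero by Lemma 3.2, so all of them are zero. Hence $\mathcal L_0$ has no spectrum in $\operatorname{Re}\lambda\ge0$.

Under (a), every nonzero wave number satisfies $\Gamma|\kappa|^2\ge16\pi^2/25>6$. Under (b), $\Gamma\nu\ge7e^{-1/7}>6$. In both cases Proposition 4.3 and Lemma 3.2 show that $\lambda-\mathcal L_\kappa$ is invertible for all remaining wave numbers of $\Sigma$ and all $\operatorname{Re}\lambda\ge0$.

Lemma 3.1 and compactness make the resolvent bound uniform. By the Gearhart–Prüss theorem [11], a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on the right half-plane. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1. Structure of the nonlinear system

Below, $\varepsilon$ and $r$ are small, constants do not depend on them, and $W,W_1,W_2$ lie in the closed ball $B_r\subset X^m$. We use the standard fact that multiplication by an $H^l$ function of $(s,x')$, or of $x'$ alone, is bounded on $X^k$ when $l\ge\max(k,2)$.

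By (3.2) and the implicit function theorem, the last equation of (3.1) has a solution $\sigma[\psi]$ with

$$\|\sigma[\psi]\|_{m+2}\le C(\varepsilon+\|\psi\|_m).$$

It is the only solution in $X^{m+2}$, because the nonlinearity is monotone in $\sigma$. Subtracting the equations for two densities gives, for $0\le k\le m$,

$$\big\|\sigma[\psi_1]-\sigma[\psi_2]-(\Delta-n)^{-1}\rho(\psi_1-\psi_2)\big\|_{k+2}\le C(\varepsilon+r)\|\psi_1-\psi_2\|_k.\tag{5.1}$$

Thus (3.1) takes the form

$$U_t+\mathcal TU+\mathcal B(U)U=\mathcal KU+\mathcal N(U).\tag{5.2}$$

Here, with $\eta^W$ the velocity component of $W$,

$$\mathcal B(W)U=(\eta^W\cdot\nabla_M)U+\big(\nabla M\cdot\eta'_s,\ 0,\ K\psi_s\nabla M\big),$$
$$\mathcal N(U)=-(\eta'\cdot\nabla M)\big(\rho_s/\rho,\ w_se_1\big)+\big(0,\ \nabla_M\sigma[\psi]+ww_s(0,\nabla M)\big)-\mathcal KU.$$

The product estimates, (5.1) and $\beta<\mu_0$ give $\|\mathcal N(0)\|_m\le C\varepsilon$ and

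$$
\begin{aligned}
\|\mathcal N(W_1)-\mathcal N(W_2)\|_k&\le C(\varepsilon+r)\|W_1-W_2\|_k &&(0\le k\le m),\\
\|\mathcal B(W)U\|_k&\le C(\varepsilon+r)\|U\|_{k+1}&&(0\le k\le m),\\
\|(\mathcal B(W_1)-\mathcal B(W_2))U\|_k&\le C\|W_1-W_2\|_k\|U\|_m&&(0\le k\le m-1).
\end{aligned}\tag{5.3}
$$

Write $\mathcal T_W=\mathcal T+\mathcal B(W)$.

**Lemma 5.1.** For $0\le k\le m$ there are $\theta>0$ and an equivalent inner product $[\cdot,\cdot]_k$ on $X^k$ such that

$$[\mathcal T_WU,U]_k\ge\theta[U,U]_k\qquad\text{for real }U\in X^{k+1}.\tag{5.4}$$

For $1\le k\le m$ and $F\in X^k$, the equation $\mathcal T_WU=F$ has a unique solution in $X^k$, and $\|U\|_k\le C\|F\|_k$. For $\mathcal T$ itself, these statements hold without the restriction $k\le m$.

*Proof.* Let $[U,V]_k=\sum_{|\alpha|\le k}\vartheta^{|\alpha|}(\partial^\alpha U,\partial^\alpha V)$. We have

$$\partial^\alpha\mathcal TU=(\mathcal T+\alpha_1w_s)\partial^\alpha U+\text{terms of order less than }|\alpha|.$$

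Since $w_s\ge0$, identity (3.3) controls $\partial^\alpha U$ and its trace on $s=0$. The lower-order terms are absorbed when $\vartheta$ is small.

The coefficients of $\mathcal B(W)$ are symmetric for the form $K|\psi|^2+|\eta|^2$. Integration by parts and the usual commutator estimate, valid for $m\ge3$, bound the contribution of $\mathcal B(W)$ by $C(\varepsilon+r)$ times the same interior and trace norms. This proves (5.4).

The coefficient of $\partial_s$ in $\mathcal T_W$ is positive definite, so $\mathcal T_W$ is symmetric hyperbolic with $s$ as time. For smooth compactly supported $W$ and $F$, solve this Cauchy problem with zero data at large negative $s$. Then (5.4) gives the bound. Approximation and weak compactness give existence in general. Uniqueness follows from (5.4) with $k=0$. ∎

### 5.2. Proof of Theorem 1

By Proposition 4.4, $I-\mathcal T^{-1}\mathcal K$ is invertible on $X^0$, with inverse $I-\mathcal L^{-1}\mathcal K$. Since $\mathcal T^{-1}\mathcal K$ gains one derivative, it follows that $I-\mathcal T^{-1}\mathcal K$ is invertible on every $X^k$. The same gain and (5.3) show that, on $X^k$ with $1\le k\le m$,

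$$\|(\mathcal T_W^{-1}-\mathcal T^{-1})\mathcal K\|=\|\mathcal T_W^{-1}\mathcal B(W)\mathcal T^{-1}\mathcal K\|\le C(\varepsilon+r).$$

Hence $(\mathcal T_W-\mathcal K)^{-1}=(I-\mathcal T_W^{-1}\mathcal K)^{-1}\mathcal T_W^{-1}$ is bounded on these spaces, uniformly in $W$.

Define $\Psi(W)=(\mathcal T_W-\mathcal K)^{-1}\mathcal N(W)$. Then

$$\|\Psi(W)\|_m\le C\varepsilon+C(\varepsilon+r)\|W\|_m.\tag{5.5}$$

Choose $r$ small and then $\varepsilon_0\ll r$, so that $\Psi$ maps $B_r$ to itself. The difference $V=\Psi(W_1)-\Psi(W_2)$ solves

$$(\mathcal T_{W_1}-\mathcal K)V=\mathcal N(W_1)-\mathcal N(W_2)-(\mathcal B(W_1)-\mathcal B(W_2))\Psi(W_2).$$

So $\|V\|_1\le C(\varepsilon+r)\|W_1-W_2\|_1$. The ball $B_r$ is complete in the $X^1$ metric, and $\Psi$ therefore has a unique fixed point in it. Fixed points are exactly the stationary solutions in $B_r$. Estimate (5.5) and the bound for $\sigma[\psi]$ finish the proof. ∎

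### 5.3. Proof of Theorem 2

**Local existence.** Extend $\rho$, $w$ and the weight smoothly to $s>0$, constant for $s\ge1$. Apply a bounded extension operator to the datum and to the right side of (5.2). This gives a quasilinear symmetric hyperbolic system on $\mathbb R\times\Sigma$. On a small ball of $X^m$, its source is bounded in $X^m$ and Lipschitz in both $X^0$ and $X^m$.

Kato's theory [7] gives a solution in $C([0,T];X^m)\cap C^1([0,T];X^{m-1})$, with $T$ uniform for small data. Its restriction to $s<0$ solves (5.2). Uniqueness follows from (5.3) and (5.4) with $k=0$. No boundary condition is needed for $U$, since all characteristics leave the domain.

**A linear estimate.** Let $1\le k\le m$ and $W(t)\in B_r$. Suppose that $V\in C([0,T];X^k)\cap C^1([0,T];X^{k-1})$ solves

$$V_t+\mathcal T_WV=\mathcal KV+F,\qquad\|F\|_k\le C(\varepsilon+r)\|V\|_k+d,$$

where $d\ge0$ is constant. We claim that

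$$\|V(t)\|_k\le C\big(e^{-ct}\|V(0)\|_k+d\big).\tag{5.6}$$

By (5.4), the bound $\|\mathcal KV\|_k\le C\|V\|_{k-1}$, and interpolation,

$$\frac d{dt}[V,V]_k\le-\theta[V,V]_k+C_1\|V\|_0^2+C\|V\|_k\|F\|_k.$$

At top order this is justified, in integrated form, by Friedrichs' lemma with a mollifier that samples only smaller values of $s$.

By Proposition 4.4, $\mathcal E_0(V)=\int_0^\infty\|e^{t\mathcal L}V\|_0^2\,dt$ is a bounded quadratic form on $X^0$. Since $V_t=\mathcal LV+F-\mathcal B(W)V$,

$$\frac d{dt}\mathcal E_0(V)\le-\|V\|_0^2+C\|V\|_0\big(\|F\|_0+(\varepsilon+r)\|V\|_1\big).$$

The functional $\mathcal E=[V,V]_k+C_1\mathcal E_0(V)$ is equivalent to $\|V\|_k^2$. For small $\varepsilon+r$ it satisfies $\frac{d}{dt}\mathcal E\le-c\,\mathcal E+Cd^2$. This proves (5.6).

**Conclusion.** Apply (5.6) with $V=W=U$, $k=m$ and $d=C\varepsilon$. As long as $U(t)\in B_r$,

$$\|U(t)\|_m\le C(\delta+\varepsilon).$$

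If $\delta,\varepsilon_0\ll r$, continuation gives a global solution that stays in $B_r$.

Now take $V=U-U^*$, $W=U$ and $k=m-1$. Then

$$F=\mathcal N(U)-\mathcal N(U^*)-(\mathcal B(U)-\mathcal B(U^*))U^*,$$

and (5.3) allows $d=0$. Estimates (5.6) and (5.1) give (1.2). ∎

## 6. Proof of Theorem 3

Fix $K$, $M$ and $\phi_b$. Constants in this section may depend on them, but not on large $J$.

**The profile.** The density is determined by

$$\tfrac12(\rho^{-2}-1)+J^{-2}K\log\rho=J^{-2}\Phi .$$

It is a smooth function of $(\Phi,J^{-2})$ up to $J^{-2}=0$, and $\rho=1+O(J^{-2}\Phi)$. Likewise $E/\Phi$ is smooth and bounded below for $\Phi\in[0,\phi_b]$. Hence $\Phi$, $\rho-1$, $w-J$, $ww_s$ and their derivatives are $O(e^{c_0s})$ for some $c_0>0$, uniformly in large $J$.

**The potential.** Let $\|\psi\|_m\le1$. Choose $L>\phi_b$, independent of $\psi$ and of $\beta\in(0,1]$, such that $e^{-L}\le\rho e^\psi\le e^L$. Replace $e^{-\phi}$ outside $[-L,L]$ by its tangent lines. The last equation of (3.1) then defines a strongly monotone Lipschitz operator on $H^1_0$, so it has a unique solution. Testing with $(\Phi+\sigma-L)_+$ and $(\Phi+\sigma+L)_-$ gives $|\Phi+\sigma|\le L$. The solution therefore solves the original equation.

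That equation can be written as $-\Delta_M\sigma+a_0\sigma=F_0$, with $c\le a_0\le C$ and with $F_0$ bounded in $X^m$ when $\beta<c_0$. Fix such a $\beta\le1$ with $\beta^2(1+\|\nabla M\|_\infty^2)<c$. Testing with $\sigma$ times bounded truncations of $e^{-2\beta s}$ bounds $\sigma$ in $X^1$. Elliptic regularity and the composition estimates give $\|\sigma[\psi]\|_{m+2}\le C$. The same argument for a difference gives

$$\|\sigma[\psi_1]-\sigma[\psi_2]\|_{k+2}\le C\|\psi_1-\psi_2\|_k\qquad(0\le k\le m).$$

**Rescaling.** Divide the first two equations of (3.1) by $J$ and use $Jt$ as time. They take the form (5.2) with $\mathcal T=\partial_s$, $\mathcal K=0$ and

$$\mathcal B(W)U=J^{-1}\big[(w-J)U_s+(\eta^W\cdot\nabla_M)U+(\nabla_M\cdot\eta,\ K\nabla_M\psi)\big],$$
$$\mathcal N(U)=J^{-1}\big[-(\eta_1+\eta'\cdot\nabla M)(\rho_s/\rho,\ w_se_1)+(0,\ \nabla_M\sigma[\psi]+ww_s(0,\nabla M))\big].$$

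The bounds above give $\|\mathcal N(0)\|_m\le C\varepsilon$ and (5.3), now with $\varepsilon=1/J$. The proof of Lemma 5.1 applies, with the factor $\rho$ omitted from the inner product.

The operator $\mathcal L=-\partial_s$ generates translation toward the wall, which has norm at most $e^{-\beta t}$ on $X^0$. So both conclusions of Proposition 4.4 hold. Sections 5.2 and 5.3 use only these properties and the bounds for $\sigma[\psi]$, and they give Theorem 3 for large $J$. ∎
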